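\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\one}{\mathds{1}}
\newcommand{\complex}{\mathds{C}}
\numberwithin{equation}{section}

\title[Quantum advantage in multi-copy state discrimination]{The full range of quantum advantage\\ in multi-copy state discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One of $n$ equiprobable messages is encoded in the state of a $d$-level system, and the receiver obtains $k$ copies of that state. We prove that quantum systems outperform classical ones in this task exactly when $n>d$ and $k\geq2$, and that local measurements always suffice for the advantage. For $n=d+1$ we find the optimal quantum success probability over all pure and mixed ensembles, for every $d$ and $k$. It is attained by the regular simplex, so the trine is optimal for any number of copies. We then show that a qubit beats a bit even when one fixed measurement is repeated on all copies. This holds for all $n\geq4$ and $k\geq2$, and for $n=3$ when $k\geq23$. Finally, we prove the conjecture of Achenbach, Lepp\"aj\"arvi, Lee and Heinosaari on perfect LOCC discrimination in polygon theories.
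\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In state discrimination, a receiver measures a system to learn which member of a known ensemble was prepared \cite{BC}. If the sender may choose the ensemble, the best success probability depends only on the type of system, and it can be used to compare theories. With a single copy, the comparison of quantum and classical theory ends in a tie: for $n\geq d$ messages both reach $d/n$ \cite{EE,FX}.

Two recent works showed that identical copies break the tie. Achenbach, Lepp\"aj\"arvi, Lee and Heinosaari \cite{ALLH} proved that $k\geq2$ copies of a qubit beat $k$ copies of a bit if $n>k$ or $n=3$. Their proof uses a global measurement. They also examined local strategies for $(n,k)=(3,2)$, where an adaptive measurement keeps the advantage \cite{CH}, and found none for a fixed measurement. Kvashchuk \emph{et al.}\ \cite{Kva} considered general $d$. They obtained the pure-state optimum when $n$ is large enough to support a $k$-design, and showed that mixed states can exceed it. They also solved the classical problem for $n\geq\binom{d+k-1}{k}$ and proved a quantum advantage that is quadratic in $k$ for large ensembles. For the smallest case, Ref.~\cite{ALLH} points to a proof by Cha \cite{Cha} that the double trine is optimal.

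These comparisons rely on a formula for the classical optimum, which is not available in general when there are more copies than messages. In this work we use only the fact that a classical strategy is optimal, and deform it into a better quantum strategy. This determines the whole range of the quantum advantage. It also shows that, apart from finitely many cases, a qubit needs neither global nor adaptive measurements to beat a bit. In addition, we solve the quantum problem for $n=d+1$, and we identify what prevents perfect local discrimination in other operational theories.

\section{Summary of main results}

\noindent\textbf{Setting}
A strategy consists of states $\varrho_1,\dots,\varrho_n$ on $\complex^d$, where $d\geq2$, and a measurement $\{M_i\}_{i=1}^n$ on $k$ copies. Its success probability is
\begin{equation}
P=\frac1n\sum_{i=1}^n\tr[\varrho_i^{\otimes k}M_i].
\end{equation}
The maximum over all strategies is $P_q(d,n,k)$, and the maximum over diagonal states is $P_c(d,n,k)$. The superscript $AD$ restricts the receiver to local measurements that may depend on earlier outcomes. The superscript $FIX$ means that the same measurement is applied to every copy.

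\smallskip
\noindent\textbf{Result A: Quantum advantage in all nontrivial cases}
For all $n>d$ and $k\geq2$,
\begin{equation}
P_c(d,n,k)<P_q^{AD}(d,n,k)\leq P_q(d,n,k).
\end{equation}
Only one party has to adapt, and it only chooses between two bases. For all other parameters the three quantities coincide (Theorem~\ref{thm:A}).

\smallskip
\noindent\textbf{Result B: Exact optimum for $d+1$ states}
For all $d$ and $k$, with $\gamma=(-1/d)^k$,
\begin{equation}\label{eq:B}
P_q(d,d+1,k)=\left(\frac{\sqrt{1+d\gamma}+d\sqrt{1-\gamma}}{d+1}\right)^2
\end{equation}
(Theorem~\ref{thm:B}). The error exponent is exactly twice the classical one. We also show that real equiangular tight frames are optimal for even $k$, and that the qubit tetrahedron is optimal when $4$ divides $k$.

\smallskip
\noindent\textbf{Result C: Quantum advantage with a fixed measurement}
We have
\begin{equation}
P_c(2,n,k)<P_q^{FIX}(2,n,k)
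\end{equation}
for all $n\geq4$ and $k\geq2$ (Theorem~\ref{thm:C}), and for $n=3$ and $k\geq23$ (Proposition~\ref{prop:three}). For each $n\geq4$, the ratio of the two error probabilities is exponential in $k$ (Proposition~\ref{prop:exp}). We do not decide the remaining cases $n=3$, $2\leq k\leq22$.

\smallskip
\noindent\textbf{Result D: LOCC in polygon theories}
In any general probabilistic theory, a set of states can be perfectly discriminated from finitely many copies by local operations and classical communication (LOCC) if and only if its members are pairwise perfectly distinguishable (Theorem~\ref{thm:D}). For regular $m$-gons with $m\notin\{3,4,6\}$, this excludes perfect LOCC discrimination for all $n\geq3$ and all $k$. The case $(n,k)=(3,2)$ was conjectured in \cite{ALLH}.

\section{Multi-copy state discrimination}

We write $[n]=\{1,\dots,n\}$ and call $S=nP$ the \emph{score} of a strategy. Optimal scores carry the same labels as optimal probabilities. They are nondecreasing in $n$, since one can add a state that is never guessed. The Gram matrix of unit vectors $\varphi_i$ has entries $\ip{\varphi_i}{\varphi_j}$.

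We use four known facts.
\begin{itemize}
\item[(F1)] States supported on a common $D$-dimensional subspace have score at most $D$, because each is dominated by the projection onto that subspace.
\item[(F2)] If $n$ pure states have a circulant Gram matrix $H$, then the square root measurement is optimal and has score $(\tr\sqrt H)^2/n$ \cite{Ban}.
\item[(F3)] Linearly independent pure states are optimally discriminated by measuring in an orthonormal basis of their span. This is Kennedy's theorem; see \cite{Eldar}.
\item[(F4)] Every measurement satisfies $\sum_l\sqrt{\tr[\varrho M_l]\tr[\sigma M_l]}\geq\|\sqrt\varrho\sqrt\sigma\|_1\geq\sqrt{\tr[\varrho\sigma]}$ \cite{FC}.
\end{itemize}
By (F2), if all off-diagonal entries of $H$ equal a real number $\gamma$, the optimal score is
\begin{equation}\label{eq:sigma}
\sigma_n(\gamma)=\frac1n\left(\sqrt{1+(n-1)\gamma}+(n-1)\sqrt{1-\gamma}\right)^2 .
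\end{equation}

Once a measurement is chosen, the states give outcome distributions $Q_1,\dots,Q_n$, and the best guess has score $S=\sum_x\max_iQ_i(x)$. Let $B_{ij}=\sum_x\sqrt{Q_i(x)Q_j(x)}$ be the Bhattacharyya coefficients, which are multiplicative under independent repetition. We have the standard bounds
\begin{equation}\label{eq:bhatt}
\frac12\max_{i\neq j}B_{ij}^2\leq n-S\leq\sum_{i<j}B_{ij}.
\end{equation}
Indeed, $n-S$ lies between the maximum and the sum of the numbers $\sum_x\min(Q_i(x),Q_j(x))$, $i<j$. Each of these is at most $B_{ij}$, and at least $B_{ij}^2/2$ by the Cauchy--Schwarz inequality.

\section{Optimal classical strategies}

A classical strategy consists of distributions $p_1,\dots,p_n$ on $[d]$ and a guessing function $f:[d]^k\to[n]$. The case $d=2$ of the next statement appears in \cite{ALLH}.

\begin{prop}\label{prop:classical}
For all $d$ and $k$, we have $S_c(d,d+1,k)=d+1-d^{1-k}$.
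\end{prop}
\begin{proof}
There are only $d$ constant strings, so some label $i$ is guessed on none of them. Its error probability is at least $\sum_ap_i(a)^k\geq d^{1-k}$. The $d$ point masses together with the uniform distribution attain the bound.
\end{proof}

For a bit, let $p_i$ denote the probability of outcome $1$. The best guess depends only on the number $J$ of ones, whose distribution is $b_k(j;p)=\binom kjp^j(1-p)^{k-j}$. This function of $p$ has its unique maximum at $j/k$. Hence \cite{ALLH,Kva}
\begin{equation}\label{eq:bit}
S_c(2,n,k)=\sum_{j=0}^kb_k(j;j/k)\qquad(n\geq k+1),
\end{equation}
which is $5/2$ for $k=2$ and $26/9$ for $k=3$. For smaller $n$, the following description will replace a formula.

\begin{lem}\label{lem:bit}
Let $3\leq n\leq k+1$. There is an optimal bit strategy with $0=p_1<\dots<p_n=1$ and integers $-1=t_0<t_1<\dots<t_n=k$ such that $i$ is guessed when $t_{i-1}<J\leq t_i$. It satisfies
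\begin{equation}\label{eq:stationary}
b_{k-1}(t_{i-1};p_i)=b_{k-1}(t_i;p_i)\qquad(1<i<n).
\end{equation}
If $n=k+1$, then $t_i=i-1$ and $p_i=(i-1)/k$.
\end{lem}
\begin{proof}
Take an optimal strategy whose guess is a function of $J$. If some label were unused, another label $i$ would be guessed on two values of $J$. One of them, say $j$, has $j/k\neq p_i$. Giving $j$ to the unused label, with parameter $j/k$, would raise the score. So all labels are used. The $p_i$ are distinct, since merging two equal ones would give an optimal strategy with an unused label. We order them increasingly.

The guess always maximizes the likelihood, and this maximum is positive because $0<p_2<1$. Suppose that $j<j'$ lead to guesses $i>i'$. Positivity gives $p_i<1$ and $p_{i'}>0$. Then $b_k(\cdot\,;p_i)/b_k(\cdot\,;p_{i'})$ is strictly increasing, yet it is at least $1$ at $j$ and at most $1$ at $j'$. This contradiction shows that the guess has the stated form.

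Each $p_i$ must maximize $\Pr(t_{i-1}<J\leq t_i)$. This gives $p_1=0$, $p_n=1$ and the last claim. The derivative of this probability in $p$ is $k[b_{k-1}(t_{i-1};p)-b_{k-1}(t_i;p)]$, which gives \eqref{eq:stationary}.
\end{proof}

\section{Quantum advantage in every dimension}

\begin{thm}\label{thm:A}
We have $P_q(d,n,k)>P_c(d,n,k)$ if and only if $n>d$ and $k\geq2$. In that case the classical optimum is beaten by real pure states, with $k-1$ parties measuring in the computational basis and the last party choosing between two bases according to their outcomes.
\end{thm}
\begin{proof}
If $n\leq d$, both probabilities are $1$. If $k=1$ and $n>d$, both are $d/n$ by (F1). Now let $n>d$ and $k\geq2$, and fix an optimal classical strategy $(p_1,\dots,p_n,f)$. Its score exceeds $d$ by Proposition~\ref{prop:classical}.

Labels that are identified with certainty have disjoint supports, so there are at most $d$ of them. Hence some label $i$ is identified with probability strictly between $0$ and $1$. The set $(\operatorname{supp}p_i)^k$ is connected under changes of one letter. It therefore contains two strings that differ in one position, of which exactly one is mapped to $i$. After reordering the parties, we may write them as $(x,a)$ and $(x,b)$, with $x\in[d]^{k-1}$, $f(x,a)=i$ and $f(x,b)=j\neq i$.

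Encode label $l$ in $\ket{\psi_l}=\sum_c\sqrt{p_l(c)}\ket c$, except that the coefficient of $\ket b$ in $\ket{\psi_j}$ receives a minus sign. Measuring all copies in the computational basis reproduces the classical strategy. We change this only when the first $k-1$ outcomes form the string $x$. The last party then replaces $\ket a$ and $\ket b$ by
\[
\cos\theta\ket a+\sin\theta\ket b\qquad\text{and}\qquad-\sin\theta\ket a+\cos\theta\ket b .
\]
The guessing function is kept. With $\pi_l=p_l^{\otimes(k-1)}(x)$, the part of the score that depends on $\theta$ is
\[
\pi_i\left(\sqrt{p_i(a)}\cos\theta+\sqrt{p_i(b)}\sin\theta\right)^2+\pi_j\left(\sqrt{p_j(a)}\sin\theta+\sqrt{p_j(b)}\cos\theta\right)^2 .
\]
Its derivative at $\theta=0$ is at least $2\pi_i\sqrt{p_i(a)p_i(b)}>0$.
\end{proof}

\section{Optimal quantum strategies}

To find the size of the advantage we need upper bounds. These must cover mixed states, which can outperform pure states once $k\geq2$ \cite{Kva}. Our first bound combines (F4) with the argument behind Welch's bound \cite{Welch}.

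\begin{prop}\label{prop:welch}
For $n>d$ and $k\geq2$,
\begin{equation}
S_q(d,n,k)\leq\sigma_n(\mu),\qquad\mu=\left(\frac{n-d}{d(n-1)}\right)^{k/2}.
\end{equation}
\end{prop}
\begin{proof}
Since $\tr[(\sum_i\varrho_i)^2]\geq n^2/d$ and $\tr[\varrho_i^2]\leq1$, the mean of $\tr[\varrho_i\varrho_j]$ over $i\neq j$ is at least $\mu^{2/k}$. Put $x_{il}=\sqrt{\tr[\varrho_i^{\otimes k}M_l]}$. By (F4) and Jensen's inequality,
\[
\sum_l\Big(\sum_ix_{il}\Big)^2\geq n+\sum_{i\neq j}\tr[\varrho_i\varrho_j]^{k/2}\geq n+n(n-1)\mu .
\]
We have $\sum_lx_{ll}^2=S$ and $\sum_{i\neq l}x_{il}^2=n-S$. The triangle and Cauchy--Schwarz inequalities now give
\[
\sqrt S+\sqrt{(n-1)(n-S)}\geq\sqrt{n+n(n-1)\mu}.
\]
The left side is strictly decreasing for $S\in[1,n]$, and equality holds at $S=\sigma_n(\mu)\in[1,n]$.
\end{proof}

\begin{eg}
A real equiangular tight frame has inner products $\pm\mu^{1/k}$, so by \eqref{eq:sigma} it attains the bound for every even $k$. The qubit tetrahedron consists of $\ket0$ and $(\ket0+\sqrt2\,\omega\ket1)/\sqrt3$ with $\omega^3=1$. Its inner products are $1/\sqrt3$ and $\pm\mathrm i/\sqrt3$. Hence $S_q(2,4,k)=\sigma_4(3^{-k/2})$ whenever $4$ divides $k$.
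\end{eg}

The regular simplex consists of $d+1$ unit vectors with inner products $-1/d$. For odd $k$ the sign survives, and the simplex does not attain Proposition~\ref{prop:welch}. A sharp bound must then take phases into account. The next lemma makes this possible for mixed states.

\begin{lem}\label{lem:purify}
Any $n>d$ states on $\complex^d$ have linearly dependent purifications.
\end{lem}
\begin{proof}
In the space of $n$-tuples of Hermitian matrices, consider
\begin{align*}
\mathcal K&=\operatorname{conv}\Big\{(v_iv_i^\dagger)_{i=1}^n:\ v_i\in\complex^d,\ \sum_iv_i=0,\ \sum_i\|v_i\|^2=1\Big\},\\
\mathcal L&=\{(c_i\varrho_i)_{i=1}^n:\ c_i\geq0\}.
\end{align*}
The first set is compact and convex, and the second is a closed convex cone. Suppose that they are disjoint. Then there are Hermitian $Y_i$ such that $(A_i)\mapsto\sum_i\tr[Y_iA_i]$ is strictly positive on $\mathcal K$ and nonpositive on $\mathcal L$. Thus $\tr[Y_i\varrho_i]\leq0$, and for each $i$ some unit vector $u_i$ satisfies $u_i^\dagger Y_iu_i\leq0$. As $n>d$, there is a relation $\sum_i\lambda_iu_i=0$ with $\sum_i|\lambda_i|^2=1$. The vectors $v_i=\lambda_iu_i$ give a point of $\mathcal K$ where the functional is nonpositive, a contradiction.

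A common point of the two sets yields vectors $v_{im}$ with $\sum_iv_{im}=0$ for all $m$ and $\sum_mv_{im}v_{im}^\dagger=c_i\varrho_i$, where $\sum_ic_i=1$. For $c_i>0$, the vector $\Psi_i=c_i^{-1/2}\sum_mv_{im}\otimes\ket m$ purifies $\varrho_i$. For $c_i=0$ take any purification. Then $\sum_i\sqrt{c_i}\,\Psi_i=0$.
\end{proof}

\begin{thm}\label{thm:B}
For all $d\geq2$ and $k\geq1$, the regular simplex is optimal among all ensembles of $d+1$ states on $\complex^d$, and \eqref{eq:B} holds.
\end{thm}
\begin{proof}
The simplex has score $\sigma_{d+1}((-1/d)^k)$, which is the value in \eqref{eq:B}. The matching upper bound is (F1) for $k=1$ and Proposition~\ref{prop:welch} for even $k$.

For odd $k\geq3$, replace the states by the purifications of Lemma~\ref{lem:purify}. This cannot lower the optimal score, since the receiver may discard the purifying systems. The required bound for $d+1$ linearly dependent vectors is Proposition~\ref{prop:odd}, which we prove in the appendix.
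\end{proof}

By Proposition~\ref{prop:classical} and Theorem~\ref{thm:B}, the optimal errors are
\[
1-P_c(d,d+1,k)=\frac{d^{1-k}}{d+1},\qquad
1-P_q(d,d+1,k)=\frac{d^{1-2k}}{\left(\sqrt{1+d\gamma}+\sqrt{1-\gamma}\right)^2}.
\]
The last denominator tends to $4$ as $k\to\infty$. For small error, a quantum system thus needs asymptotically half as many copies as a classical one.

\section{Local fixed measurements}

We now restrict to qubits and require all parties to apply the same measurement, whose outcomes are processed jointly. As in \cite[Sec.~8.2]{ALLH}, this measurement may be any POVM. A narrower convention is discussed in Remark~\ref{rem:narrow}.

We first observe that one deviating party is enough, provided that it does not adapt.

\begin{lem}\label{lem:mix}
Fix an ensemble. Let $S_0$ be a score obtained by measuring all $k$ copies with $M$. Let $S_1$ be a score obtained by measuring $k-1$ copies with $M$ and one with $N$. If $S_1>S_0$, some fixed measurement has score larger than $S_0$.
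\end{lem}
\begin{proof}
Use the measurement with effects $(1-\epsilon)M_a$ and $\epsilon N_b$. Each outcome reveals whether $M$ or $N$ was applied. Since the copies are identical, the score is at least $(1-\epsilon)^kS_0+k\epsilon(1-\epsilon)^{k-1}S_1$. At $\epsilon=0$ this equals $S_0$ and has derivative $k(S_1-S_0)>0$.
\end{proof}

The deviating party will use an exclusion measurement, in which every outcome rules out one state \cite{HK}. By \eqref{eq:stationary}, such a measurement is as useful as reading the last bit. It then suffices to find one event on which the guess can be improved.

\begin{thm}\label{thm:C}
For all $n\geq4$ and $k\geq2$, we have $P_q^{FIX}(2,n,k)>P_c(2,n,k)$.
\end{thm}
\begin{proof}
By \eqref{eq:bit}, the bit score is constant for $n\geq k+1$, while the qubit score is nondecreasing in $n$. It is therefore enough to treat $k\geq4$ with $4\leq n\leq k+1$, and the two pairs $(n,k)=(4,2)$ and $(4,3)$.

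\emph{Step 1: matching the bit.}
Let $k\geq4$ and $4\leq n\leq k+1$. Take $p_i$ and $t_i$ from Lemma~\ref{lem:bit} and set
\[
\ket{\psi_i}=\sqrt{1-p_i}\,\ket0+(-1)^i\sqrt{p_i}\,\ket1 .
\]
Measuring all copies in the computational basis gives the score $S_c(2,n,k)$.

The Bloch vectors $\vec r_i$ lie in the $xz$-plane. The vectors $\vec r_1$ and $\vec r_n$ are the poles, and $\vec r_2,\vec r_3$ have $x$-components of opposite sign. Hence there are weights $a_m>0$ with $\sum_ma_m\vec r_m=0$ and $\sum_ma_m=2$. The effects $N_m=a_m\ketbra{\psi_m^\perp}$ form a measurement, and outcome $m$ has probability zero in state $i$ exactly when $m=i$.

Let $J'$ count the ones on the first $k-1$ copies, and let $m$ be the outcome of $N$ on the last copy. Consider the following rule:
\begin{itemize}
\item if $t_{i-1}<J'<t_i$, guess $i$;
\item if $J'=t_i$, guess $i$ when $m>i$ and $i+1$ when $m\leq i$.
\end{itemize}
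For $1<i<n$, state $i$ is identified with probability
\[
\Pr(t_{i-1}<J'<t_i)+b_{k-1}(t_{i-1};p_i)\Pr(m<i)+b_{k-1}(t_i;p_i)\Pr(m>i).
\]
The bit strategy gives the same expression with $p_i$ and $1-p_i$ in place of $\Pr(m<i)$ and $\Pr(m>i)$. Both pairs sum to one, so the two expressions agree by \eqref{eq:stationary}. They also agree for $i=1$, where $\Pr(m>1)=1=1-p_1$, and for $i=n$, where $\Pr(m<n)=1=p_n$. The rule thus has score $S_c(2,n,k)$.

\emph{Step 2: a strict improvement.}
By Lemma~\ref{lem:mix}, it remains to find a value of $(J',m)$ at which the rule does not pick a most likely label.

If $n\leq k$, there are $i$ and $j$ with $t_{i-1}<j<t_i$. At $(J',m)=(j,i)$ the rule guesses $i$, whose likelihood is zero. Any label in $\{2,3\}\setminus\{i\}$ has positive likelihood there.

If $n=k+1$, then $t_i=i-1$ and $p_i=(i-1)/k$. At $(J',m)=(2,2)$ the rule guesses $4$. The likelihood of label $4$ divided by that of label $3$ is
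\[
\frac94\left(\frac{k-3}{k-2}\right)^{k-3}
\frac{\big(\sqrt{3(k-1)}-\sqrt{k-3}\big)^2}{\big(\sqrt{2(k-1)}+\sqrt{k-2}\big)^2}
\leq\frac94\cdot\frac12\cdot\frac{2k}{5k-8}\leq\frac34
\]
for $k\geq4$. So label $3$ is a strictly better guess.

\emph{Step 3: the two small cases.}
Use the states $\ket0,\ket1,\ket+,\ket-$. For $k=2$, put $v_\pm=\ket0\pm\frac14\ket1$ and take the effects $M_\pm=\frac12v_\pm v_\pm^\dagger$ and $M_*=\frac{15}{16}\ketbra1$. Guess $\ket0$ if $*$ does not occur, $\ket1$ if it occurs twice, and $\ket\pm$ if it occurs together with $\pm$. The score is
\[
1+\Big(\frac{15}{16}\Big)^2+4\cdot\frac{25}{64}\cdot\frac{15}{32}=\frac{1337}{512}>\frac52 .
\]

For $k=3$, take as effects the four states multiplied by $\frac12$, so that each party measures in one of two random bases. With probability $\frac14$ all bases agree. We then guess the observed state if all outcomes agree, and a fixed state of the other basis otherwise. This has score $\frac{11}4$. With probability $\frac34$ exactly two parties share a basis. We guess their outcome if they agree, and the outcome of the third party otherwise. This has score $3$. The total is $\frac{47}{16}>\frac{26}9$.
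\end{proof}

The proof gives no useful estimate of the gap. For many copies, the cyclic states used in \cite{ALLH} show that the gap is large.

\begin{prop}\label{prop:exp}
For $n\geq4$ and all $k$,
\[
1-P_q^{FIX}(2,n,k)\leq\frac{n-1}2\cos^k\frac\pi n,\qquad
1-P_c(2,n,k)\geq\frac1{2n}\cos^{2k}\frac\pi{2n-2}.
\]
The ratio of the first bound to the second decays exponentially in $k$.
\end{prop}
\begin{proof}
Take $\ket{\psi_j}=\cos\frac{\pi j}n\ket0+\sin\frac{\pi j}n\ket1$ and $M_j=\frac2n\ketbra{\psi_j^\perp}$. For two labels at cyclic distance $m\leq n/2$, put $x=\pi m/n$. Their single-copy Bhattacharyya coefficient is
\[
\frac2n\sum_{j=0}^{n-1}\Big|\sin\frac{\pi j}n\,\sin\Big(\frac{\pi j}n-x\Big)\Big|
=\Big(1-\frac{2x}\pi\Big)\cos x+\frac2n\cot\frac\pi n\,\sin x .
\]
Here we used that the products sum to $\frac n2\cos x$, and that the negative ones, with $0<j<m$, sum to $\frac12(m\cos x-\cot\frac\pi n\sin x)$. Since $\cot\frac\pi n\leq\frac n\pi$, the right side has nonpositive derivative on $[0,\frac\pi2]$. At $x=\frac\pi n$ it equals $\cos\frac\pi n$. The first bound now follows from \eqref{eq:bhatt}.

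For bit states write $p_i=\sin^2\theta_i$ with $\theta_i\in[0,\frac\pi2]$. Two of the angles differ by at most $\frac\pi{2n-2}$, and the corresponding coefficient is the cosine of their difference. The second bound again follows from \eqref{eq:bhatt}. Finally, $\sin\frac\pi{2n-2}\leq\frac43\sin\frac\pi{2n}$ for $n\geq4$, so
\[
\cos^2\frac\pi{2n-2}\geq1-\frac{16}9\sin^2\frac\pi{2n}>\cos\frac\pi n.\qedhere
\]
\end{proof}

For $n=3$ both rates equal $\frac12$. A small tilt of the trine still gives an advantage.

\begin{prop}\label{prop:three}
For $k\geq23$, we have $P_q^{FIX}(2,3,k)>P_c(2,3,k)$.
\end{prop}
\begin{proof}
For $0<\epsilon<1$ consider the unit vectors
\begin{gather*}
v_2=\tfrac1{\sqrt2}\big(\sqrt{1-\epsilon},\,0,\,\sqrt{1+\epsilon}\big),\qquad
v_3=\tfrac1{\sqrt2}\big(\sqrt{1+\epsilon},\,\sqrt{1-\epsilon},\,0\big),\\
v_1=\big(\sqrt{1+\epsilon}\,v_3-\sqrt{1-\epsilon}\,v_2\big)/\sqrt{1+\epsilon^2}.
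\end{gather*}
They span a plane in $\complex^3$, which we take as our qubit. The standard basis measurement restricts to a POVM on it with outcomes $1,2,3$. The outcome distribution of $v_1$ is $(c,a,a)$, where
\[
2a=\frac{1-\epsilon^2}{1+\epsilon^2}\geq1-2\epsilon^2,\qquad
2(a+c)=\frac{1+3\epsilon^2}{1+\epsilon^2}\leq1+2\epsilon^2 .
\]

Guess $1$ if the outcome string contains both $2$ and $3$, or equals $22\cdots2$. Otherwise guess $2$ if it contains a $3$, and guess $3$ if it does not. States $2$ and $3$ are each misidentified with probability $((1-\epsilon)/2)^k$. State $1$ is misidentified with probability at most $2(a+c)^k-a^k$. Therefore
\[
2^k(3-S)\leq2e^{-k\epsilon}+2e^{2k\epsilon^2}-1+2k\epsilon^2 .
\]
For $\epsilon=6/(5k)$ and $k\geq23$ we have $2k\epsilon^2<0.126$. The right side is then below $0.603+2.269-1+0.126<2$. By Proposition~\ref{prop:classical}, the best bit strategy has $2^k(3-S)=2$.
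\end{proof}

\begin{rem}\label{rem:narrow}
In \cite[Sec.~7]{ALLH}, the equality of qubit and bit at $(n,k)=(3,2)$ is stated under the extra requirement that the repeated measurement be optimal for a single copy. We do not impose it. It is nevertheless met by our strategy for $(4,3)$. For even $n$ it is also met in Proposition~\ref{prop:exp}, since $\psi_j^\perp=\pm\psi_{j+n/2}$ gives the single-copy score $2$.
\end{rem}

\section{Generalized probabilistic theories}

A system in a general probabilistic theory is given by a proper cone $V^+$ in a finite-dimensional space and a unit effect $\one$. States are the elements $s\in V^+$ with $\one(s)=1$. A measurement is a finite family of positive functionals that sum to $\one$.

\subsection{Perfect LOCC strategies}
An instrument is a finite family of positive linear maps $\Phi_a$, possibly into other systems, with $\sum_a\one\circ\Phi_a=\one$. In each round of an LOCC protocol, one party applies an instrument and announces the outcome. Both the party and the instrument may depend on earlier announcements. Each party starts with one copy. For two states put
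\[
\delta(s,t)=1-\max_{0\leq e\leq\one}\big(e(s)-e(t)\big).
\]
This function is continuous, and it vanishes exactly when $s$ and $t$ are perfectly distinguishable.

\begin{thm}\label{thm:D}
Every LOCC protocol for $k$ copies of the states $s_1,\dots,s_n$ satisfies
\begin{equation}\label{eq:floor}
1-P\geq\frac1{2n}\max_{i\neq j}\delta(s_i,s_j)^{2k}.
\end{equation}
Perfect LOCC discrimination is possible for some $k$ if and only if the states are pairwise perfectly distinguishable, and then $k=n-1$ suffices.
\end{thm}
\begin{proof}
We use the fidelity of general probabilistic theories \cite{KNI}, extended to $x,y\in V^+$:
\[
F(x,y)=\inf_M\sum_b\sqrt{M_b(x)M_b(y)}.
\]
For states, $F(s,t)\geq\inf_M\sum_b\min(M_b(s),M_b(t))=\delta(s,t)$. An instrument followed by outcome-dependent measurements is itself a measurement, so
\begin{equation}\label{eq:mono}
\sum_aF(\Phi_ax,\Phi_ay)\geq F(x,y).
\end{equation}

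Fix $i\neq j$. After a transcript $\tau$, the unnormalized joint state is a product $\bigotimes_lx_l^\tau$ if the label is $i$, and $\bigotimes_ly_l^\tau$ if it is $j$. The quantity $\sum_\tau\prod_lF(x_l^\tau,y_l^\tau)$ starts at $F(s_i,s_j)^k$, and by \eqref{eq:mono} no round decreases it. The trivial measurement gives $F(x,y)\leq\sqrt{\one(x)\one(y)}$. Hence the final transcript distributions have $B_{ij}\geq\delta(s_i,s_j)^k$, and \eqref{eq:bhatt} gives \eqref{eq:floor}.

Conversely, suppose that the states are pairwise perfectly distinguishable. Each party tests two of the remaining candidates against each other. Either outcome excludes one of them, so $n-1$ copies leave only the true label.
\end{proof}

The bound does not depend on the number of rounds, so it also holds for limits of LOCC protocols.

\subsection{Polygon theories}
The state space of a polygon theory is a regular $m$-gon \cite{Jan}. For $m\geq5$ and $m\neq6$, it contains no three states that are pairwise perfectly distinguishable \cite[Sec.~8.3.3]{ALLH}. By compactness, $\max_{i\neq j}\delta(s_i,s_j)$ then has a minimum $\delta_m>0$ over all triples of states. Theorem~\ref{thm:D} gives the following.

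\begin{cor}\label{cor:polygon}
Let $m\geq5$ and $m\neq6$. For all $n\geq3$ and $k\geq1$, every LOCC strategy in the $m$-gon theory has $P\leq1-\delta_m^{2k}/(2n)<1$.
\end{cor}

Perfect separable strategies were found numerically in \cite{ALLH} for several polygons. For the pentagon we can write one down.

\begin{eg}
The pure states are $s_i=(r\cos\frac{2\pi i}5,\,r\sin\frac{2\pi i}5,\,1)$, with $r^2=\sec\frac\pi5$ and indices modulo $5$. The effect $f_a=s_a/\sqrt5$ vanishes on $s_{a\pm2}$. Since the fifth roots of unity sum to zero, $\sum_af_a\otimes f_{2a}=\one\otimes\one$. (The pairs $(a,2a)$ are Shannon's code for the pentagon \cite{Sha}.) Apply this separable measurement to two copies of $s_0$, $s_2$ or $s_3$. Outcome $0$ occurs only for $s_0$, outcomes $1$ and $3$ only for $s_2$, and outcomes $2$ and $4$ only for $s_3$.
\end{eg}

Together with Corollary~\ref{cor:polygon}, this establishes nonlocality without entanglement \cite{Ben} for two identical copies, against LOCC with any number of rounds. Examples of this phenomenon for other product states in polygon theories were given in \cite{Bha}.

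\appendix
\section{Optimality of the simplex for odd $k$}

The following statement completes the proof of Theorem~\ref{thm:B}.

\begin{prop}\label{prop:odd}
Let $d\geq2$, $n=d+1$, and let $k\geq3$ be odd. If the unit vectors $\Psi_1,\dots,\Psi_n$ are linearly dependent, then the optimal score $S$ of the states $\Psi_i^{\otimes k}$ is at most $S_0=\sigma_n(-d^{-k})$.
\end{prop}

Throughout, $G$ is the Gram matrix of the $\Psi_i$, and $H=(G_{ij}^k)_{ij}$ is that of their tensor powers. We put $g=d^{-k}$ and let $H_0$ have unit diagonal and off-diagonal entries $-g$. We write $x_+=\max(x,0)$ and use $\|\cdot\|$ for the Frobenius norm.

For $(d,k)\neq(2,3)$ we bound the score by a concave quadratic function of $H$ that is exact at $H_0$, and then estimate it entry by entry. The remaining case is treated by symmetrization.

\subsection{A scalar inequality}

\begin{lem}\label{lem:scalar}
Let $k\geq3$ and $\eta=3/(4k)$. For every $w\in\complex$,
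\[
|w^k+\eta|^2-(1+\eta)^2\geq k(1+\eta)\big((\re w)_+^2-1\big).
\]
\end{lem}
\begin{proof}
If $\re w\leq0$, the claim follows from $k\geq1+\eta$. Otherwise write $w=re^{\mathrm i\theta}$ with $|\theta|<\pi/2$, and put $R=r^k$ and $s=\sin^2(k\theta/2)$. We have $s\leq\frac{k^2}4\sin^2\theta$. For $|\theta|\leq\pi/k$ this follows from the concavity of the sine, and for larger $|\theta|$ the right side is at least $1$.

We also have $|w^k+\eta|^2=(R+\eta)^2-4\eta Rs$, and $k(r^2-1)\leq2(R-1)$ by Bernoulli's inequality. The difference of the two sides in the lemma is therefore
\begin{multline*}
(R+\eta)^2-(1+\eta)^2-k(1+\eta)(r^2-1)-4\eta Rs+k(1+\eta)r^2\sin^2\theta\\
\geq(R-1)^2-\frac sk\,(3R-4r^2).
\end{multline*}
If $r\leq1$, then $3R-4r^2\leq0$. If $r>1$, the subtracted term is at most $(R-\frac43)_+\leq(R-1)^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:odd} for $(d,k)\neq(2,3)$}

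\emph{Step 1: notation.}
Put
\[
\alpha=\sqrt{1-dg},\qquad\beta=\sqrt{1+g},\qquad u=\beta-\alpha=\frac{ng}{\alpha+\beta}.
\]
If $k=3$ and $d\geq3$, then $kng\leq\frac49$ and $\alpha+\beta\geq1.94$. If $k\geq5$, then $kng\leq\frac{15}{32}$ and $\alpha+\beta\geq1.96$. In both cases
\begin{equation}\label{eq:u}
u\leq\frac{6}{25k}.
\end{equation}

The matrix $X_0=\sqrt{H_0}$ has diagonal entries $p=\beta-u/n$ and off-diagonal entries $-u/n$. Thus $S_0=np^2$ and $n-S_0=du^2/n\leq u^2$. The matrix $Z=pX_0^{-1}$ satisfies $Z\geq(p/\beta)\one$ and $\tr[H_0Z]=S_0$. All its off-diagonal entries equal
\[
z=\frac{pg}{\alpha\beta(\alpha+\beta)}.
\]

Suppose that $S>S_0$. Then $S>n-u^2>d$, so the vectors $\Psi_i^{\otimes k}$ are linearly independent by (F1). Let $X$ have as columns their coordinates in an optimal basis, which exists by (F3). After choosing the phases of the basis vectors,
\[
X^\dagger X=H,\qquad X_{ll}\geq0,\qquad S=\sum_lX_{ll}^2 .
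\]
Both $X$ and $X_0$ have unit columns and off-diagonal parts of norm at most $u$. Their diagonal entries are therefore at least $\sqrt{1-u^2}$.

\emph{Step 2: a quadratic bound on the score.}
Let $\Lambda=\operatorname{diag}(X_{ll}/p)$ and $E=X-\Lambda X_0$. Expanding and using $X_0Z=p\one$, we obtain
\begin{equation}\label{eq:gap}
\tr[HZ]-S=\tr[EZE^\dagger]\geq\frac p\beta\|E\|^2 .
\end{equation}

Split $\Delta=X-X_0$ into its diagonal part $\Delta_{\rm d}$ and its off-diagonal part $\Delta_{\rm o}$, and put $t=u/\sqrt{1-u^2}$. Let $y$ and $y_0$ be the off-diagonal parts of the $j$th columns of $X$ and $X_0$. Since the columns are unit vectors,
\[
|\Delta_{jj}|\,(X_{jj}+p)=\big|\|y\|^2-\|y_0\|^2\big|\leq2u\|y-y_0\|.
\]
Hence $\|\Delta_{\rm d}\|\leq t\|\Delta_{\rm o}\|$. From $E=\Delta_{\rm o}-\Delta_{\rm d}(X_0-p\one)/p$ we then get
\[
\|E\|\geq(1-t^2)\|\Delta_{\rm o}\|.
\]
The operator norms of $X$ and $X_0$ are at most $1+u\leq\beta+u$ and $\beta$, respectively. Since $H-H_0=X^\dagger\Delta+\Delta^\dagger X_0$,
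\[
\|H-H_0\|\leq(2\beta+u)\sqrt{1+t^2}\,\|\Delta_{\rm o}\|.
\]
Inserting the last two estimates into \eqref{eq:gap} gives
\begin{equation}\label{eq:quad}
S\leq\tr[HZ]-\kappa\|H-H_0\|^2,\qquad
\kappa=\frac{p\,(1-t^2)^2}{\beta(1+t^2)(2\beta+u)^2}.
\end{equation}

\emph{Step 3: the constant.}
Using $\alpha=\beta-u$ and $\beta\geq1$,
\[
\frac z{2\kappa g}=\frac{(2\beta+u)^2}{2(\beta-u)(2\beta-u)}\cdot\frac{1-u^2}{(1-2u^2)^2}
\leq\frac{(2+u)^2(1+u)}{2(2-u)(1-2u^2)^2}=:\Theta(u).
\]
The power series of $\Theta$ has nonnegative coefficients, so $\Theta$ is increasing and convex on $[0,\frac2{25}]$. Moreover, $\Theta(0)=1$ and $\Theta(\frac2{25})<4.673/3.742<\frac54$. By \eqref{eq:u}, $u\leq\frac3k\cdot\frac2{25}$. Therefore
\begin{equation}\label{eq:kappa}
\frac z{2\kappa g}\leq1+\eta,\qquad\eta=\frac3{4k}.
\end{equation}

\emph{Step 4: linear dependence.}
The previous steps hold for any choice of phases of the $\Psi_i$. Choose them so that $\sum_ic_i\Psi_i=0$ with $c_i\geq0$ and $\sum_ic_i^2=1$. For $i\neq j$ put $w_{ij}=-dG_{ij}$. Expanding $\|\sum_ic_i\Psi_i\|^2=0$ gives $\sum_{i\neq j}c_ic_j\re w_{ij}=d$. Since $\sum_{i\neq j}c_i^2c_j^2=1-\sum_ic_i^4\leq d/n$, the Cauchy--Schwarz inequality yields
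\begin{equation}\label{eq:dep}
\sum_{i\neq j}(\re w_{ij})_+^2\geq nd .
\end{equation}
Note that $nd$ is the number of terms in this sum.

As $k$ is odd, $H_{ij}=-gw_{ij}^k$. Applying \eqref{eq:quad}, \eqref{eq:kappa}, Lemma~\ref{lem:scalar} and \eqref{eq:dep} in turn,
\begin{align*}
S_0-S&\geq zg\sum_{i\neq j}\left(\re(w_{ij}^k)-1+\frac{|w_{ij}^k-1|^2}{2(1+\eta)}\right)\\
&=\frac{zg}{2(1+\eta)}\sum_{i\neq j}\Big(|w_{ij}^k+\eta|^2-(1+\eta)^2\Big)\\
&\geq\frac{zgk}2\sum_{i\neq j}\big((\re w_{ij})_+^2-1\big)\geq0 .
\end{align*}
This contradicts $S>S_0$.\qed

\subsection{Proof of Proposition~\ref{prop:odd} for $(d,k)=(2,3)$}

Choose phases so that $G_{12},G_{23},G_{31}$ have a common argument $\varphi/3$, and call their moduli $x_1,x_2,x_3$. The condition $\det G=0$ reads
\begin{equation}\label{eq:det}
x_1^2+x_2^2+x_3^2-2x_1x_2x_3\cos\varphi=1 .
\end{equation}

Consider the vectors $3^{-1/2}\bigoplus_{c=0}^2\Psi_{i+c}^{\otimes3}$, with indices modulo $3$. Their optimal score is at least $S$, because the receiver can first measure $c$. Their Gram matrix $\bar H$ is circulant, with $\bar H_{12}=x^3e^{\mathrm i\varphi}$ and $x^3=(x_1^3+x_2^3+x_3^3)/3$. By (F2), $S\leq T^2/3$, where $T=\tr\sqrt{\bar H}\geq\sqrt3$.

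The elementary symmetric functions of the eigenvalues of $\bar H$ are
\[
e_1=3,\qquad e_2=3-3x^6,\qquad e_3=1-3x^6+2x^9\cos3\varphi .
\]
Squaring $T$ twice gives
\[
\frac{(T^2-3)^2}{8T}-\frac{e_2}{2T}=\sqrt{e_3}.
\]
The left side is strictly increasing for $T\geq\sqrt3$, so $T$ is increasing in both $e_2$ and $e_3$. For $H_0$ these two quantities are $3-\frac3{64}$ and $\frac{243}{256}$. It thus suffices to show that $x\geq\frac12$ and $e_3\leq\frac{243}{256}$.

The power mean inequalities give $\sum_ix_i^2\leq3x^2$ and $x_1x_2x_3\leq x^3$. For fixed $\varphi$, the function $e_3$ is nonincreasing in $x\in[0,1]$.

If $\cos\varphi\geq0$, then \eqref{eq:det} gives $x^2\geq\frac13$. Hence $x^3>\frac16$ and $e_3\leq1-\frac3{36}+\frac2{216}=\frac{25}{27}<\frac{243}{256}$.

If $\cos\varphi<0$, then \eqref{eq:det} gives $3x^2-2x^3\cos\varphi\geq1$. So there is $y\in[\frac12,x]$ with $2y^3\cos\varphi=3y^2-1$. With $q=y^2$ and $\cos3\varphi=4\cos^3\varphi-3\cos\varphi$, we find
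\[
e_3\leq1-3q^3+(3q-1)^3-3q^3(3q-1)=9q(1-q)^3\leq\frac{243}{256},
\]
since $q(1-q)^3$ is maximal at $q=\frac14$.\qed

\end{document}
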